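\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{setup}[theo]{Setting}
\newtheorem{exam}[theo]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

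\begin{document}

\title[Nakano positivity for non-K\"ahler fibrations]
{Singular Nakano positivity of direct image sheaves\\ for non-K\"ahler fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a proper fibration and $(L,h)$ a singular Hermitian line bundle on $X$ with semi-positive curvature. Inayama, Matsumura and Watanabe proved that $f_*(\OO_X(K_{X/Y}+L)\otimes\I(h))$ is singular Nakano semi-positive when $f$ is K\"ahler. We replace the K\"ahler condition by an inequality on torsion. In particular, it suffices that $X$ carry a closed positive $(1,1)$-current that is uniformly positive in all directions but one. Two degenerate directions cannot be allowed. In relative dimension two we determine all fibrations for which the theorem holds: it holds for every $(L,h)$ if and only if $f_*K_{X/Y}$ is semi-positive.
\end{abstract}

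\maketitle
\tableofcontents

\section{Introduction}

Positivity theorems for direct images of adjoint bundles go back to Griffiths \cite{Gri70} and Fujita \cite{Fuj78}. For a smooth K\"ahler fibration and a smooth semi-positive twist, Berndtsson \cite{Ber09} showed that the $L^2$-metric is Nakano semi-positive. Singular fibers and singular metrics were treated in \cite{BP08,PT18,HPS18} for Griffiths positivity. Inayama, Matsumura and Watanabe \cite{IMW24} obtained Nakano positivity in this generality, in the sense of the optimal $L^2$-estimates of \cite{DNWZ23,Ina22}. All these results require a K\"ahler form on the total space, at least locally over the base. Blanchard's family of tori \cite{Bla56} shows that some assumption is needed. We prove that much less than a K\"ahler form is enough, and we find the exact condition when the fibers are surfaces.

A \emph{fibration} is a proper surjective holomorphic map $f\colon X\to Y$ with connected fibers between connected complex manifolds. We put $n=\dim X-\dim Y$. Let $\theta$ be a continuous real $(1,1)$-form on $Y$, and let $(L,h)$ be a singular Hermitian line bundle on $X$ with $\ai\Theta_h\ge f^*\theta$. Integration along the fibers defines, almost everywhere, the $L^2$-metric $H$ on
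\[
\E:=f_*(\OO_X(K_{X/Y}+L)\otimes\I(h)).
\]
We say that $f$ has \emph{property} (N) if, for all such $\theta$ and $(L,h)$, the metric $H$ agrees almost everywhere with a Griffiths $\theta$-positive metric, again denoted by $H$, and
\begin{equation}\label{eq-N}
\ai\Theta_H\ge^{L^2}_{\mathrm{glo.Nak.}}\theta\otimes\mathrm{Id}
\quad\text{on $Y$ in the sense of Definition \ref{def-nak}.}
\end{equation}

For $S=\ai\sum S_{j\bar l}\,dz_j\wedge d\bar z_l$ we write $S(\xi)=\sum S_{j\bar l}\xi_j\bar\xi_l$. In pointwise statements, a positive current stands for its absolutely continuous part.

\begin{defi}\label{def-flag}
A \emph{K\"ahler flag} on a complex manifold consists of a closed positive $(1,1)$-current $S_0$ and smooth semi-positive $(1,1)$-forms $S_1,\dots,S_k$ $(k\ge1)$, with $S_k$ positive definite, such that
\begin{equation}\label{eq-flag}
|\db S_j(\zeta,\bar\xi,\bar\eta)|^2\le C\,S_j(\zeta)\big(S_{j-1}(\xi)S_j(\eta)+S_j(\xi)S_{j-1}(\eta)\big)\qquad(1\le j\le k)
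\end{equation}
at almost every point and for all $(1,0)$-vectors $\zeta,\xi,\eta$. Here $C$ is locally bounded. A fibration $f\colon X\to Y$ is \emph{flag-K\"ahler} if every point of $Y$ outside a closed pluripolar set has a neighborhood whose inverse image carries a K\"ahler flag.
\end{defi}

\begin{theo}\label{thm-main}
Let $f\colon X\to Y$ be a fibration which, after a modification of $X$, is a composition of flag-K\"ahler fibrations. Then $f$ has property {\rm(N)}.
\end{theo}

A K\"ahler form is the same thing as a flag with $k=1$ and $S_0=0$. Thus Theorem \ref{thm-main} contains \cite[Theorem 1.1]{IMW24}, which gives \eqref{eq-N} for K\"ahler $X$, and its local version when $X$ is K\"ahler locally over $Y$. That theorem has recently been extended in other directions. Watanabe \cite{Wat26b} proved that local optimal estimates imply global ones, and higher direct images under K\"ahler morphisms are studied in \cite{Wat26a,QZZ26}. In Theorem \ref{thm-main} not even the fibers have to be bimeromorphic to K\"ahler manifolds, and they may have no non-constant meromorphic functions. For instance, Vaisman manifolds, Oeljeklaus--Toma manifolds and compact quotients of complex solvable groups carry K\"ahler flags (Example \ref{ex-flags}).

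In the following special case, the torsion disappears from the hypothesis.

\begin{cor}\label{cor-corank}
Let $f\colon X\to Y$ be an arbitrary fibration.

$(1)$ Suppose that $X$ carries a closed positive $(1,1)$-current whose second smallest eigenvalue, with respect to a Hermitian form, is locally bounded away from zero. Then $f$ has property {\rm(N)}. It is enough to have such currents locally over a dense Zariski open subset of $Y$.

$(2)$ In particular, \eqref{eq-N} holds if, over a dense Zariski open subset of $Y$, the metric $h$ is smooth and its curvature has rank at least $n-1$ along the fibers at every point.
\end{cor}

For every $n\ge2$, both statements become false if one more degenerate direction is allowed (Example \ref{ex-sharp}). For $n\le2$ we obtain a necessary and sufficient condition.

\begin{theo}\label{thm-surf}
A fibration $f\colon X\to Y$ with $n\le2$ has property {\rm(N)} if and only if the $L^2$-metric on $f_*K_{X/Y}$ is Griffiths semi-positive over the regular values of $f$.

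This is the case whenever the regular values $y$ for which $X_y$ is bimeromorphic to a torus or a K3 surface of algebraic dimension zero form a pluripolar set. In particular, it is the case if the smooth fibers are non-K\"ahler surfaces.
\end{theo}

This criterion fails for $n=3$, even for a product fibration (Example \ref{ex-sharp}). The proofs also extend the vanishing theorem \cite[Corollary 1.2]{IMW24} to compact non-K\"ahler total spaces.

\begin{cor}\label{cor-vanish}
Let $f$ be as in Theorem \ref{thm-main}, or satisfy the equivalent conditions of Theorem \ref{thm-surf}. If $Y$ is compact and $\theta$ is a K\"ahler form, then
\[
H^q\big(Y,f_*(\OO_X(K_X+L)\otimes\I(h))\big)=0\quad\text{for all }q>0.
\]
\end{cor}

The main step is an optimal $L^2$-estimate on a manifold with a K\"ahler flag (Theorem \ref{thm-L2}). We use the degenerating metrics $S_0+\sum\e_jS_j$, which generalize the metrics $f^*\omega_Y+\e\omega_X$ of \cite{IMW24}. Their torsion need not tend to zero. However, the error it produces is bounded by increments of a bounded monotone function of $\e$, and so it vanishes in the limit. The estimate settles the case where $\E$ has rank one. We reduce the general case to this one and to the projective case of \cite{IMW24}, in the spirit of the canonical bundle formula \cite{FM00}.

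We do not obtain a necessary and sufficient condition for $n\ge3$. Nor do we know whether it suffices, in Corollary \ref{cor-corank}, that the eigenvalue be positive on a set of positive measure.

\subsection*{Organization of the paper}
Section \ref{sec-2} recalls the known results that we use and carries out the reduction to rank one. Section \ref{sec-3} proves the $L^2$-estimate, Theorem \ref{thm-main} and the corollaries. Section \ref{sec-4} proves Theorem \ref{thm-surf}. Appendix \ref{app} contains the examples.

\section{Preliminaries}\label{sec-2}

Pluripolar means locally pluripolar. We identify a function with its (quasi-)psh representative when it has one. We always assume $\E\neq0$, since otherwise there is nothing to prove.

\begin{defi}[\cite{DNWZ23,Ina22,IMW24}]\label{def-nak}
Let $H$ be a singular Hermitian metric on a torsion-free sheaf $\E$ on $Y$, and let $E$ be the vector bundle defined by $\E$ on its locally free locus $Y_\E$.

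(1) $H$ is \emph{Griffiths $\theta$-positive} if $\log|s|^2_{H^*}$ is quasi-psh with $\ddb\log|s|^2_{H^*}\ge\theta$ for each non-zero local holomorphic section $s$ of $E^*$.

(2) Inequality \eqref{eq-N} means that $H^*$ is upper semi-continuous and the following holds. Let $U\subset Y_\E$ be a Stein coordinate set on which $E$ is trivial, $\omega$ a K\"ahler form on $U$, and $\psi$ a smooth function with $\theta+\ddb\psi>0$. Put $B=[\theta+\ddb\psi,\Lambda_\omega]$. Then every $\db$-closed $E$-valued $L^2$-form $g$ of type $(\dim Y,q)$, $q\ge1$, can be written as $g=\db v$ with
\[
\int_U|v|^2_{\omega,H}e^{-\psi}dV_\omega\le\int_U\langle B^{-1}g,g\rangle_{\omega,H}e^{-\psi}dV_\omega,
\]
provided that the right-hand side is finite.
\end{defi}

\begin{theo}[{\cite[Theorem 21.1]{HPS18}, \cite[Theorem 1.1 and Corollary 1.2]{IMW24}}]\label{thm-known}
Let $f$ be a projective fibration and $\ai\Theta_h\ge f^*\theta$. Then $H$ is Griffiths $\theta$-positive. If $X$ is K\"ahler, then \eqref{eq-N} holds. If moreover $X$ is compact and $\theta$ is a K\"ahler form, then $H^q(Y,K_Y\otimes\E)=0$ for $q>0$.
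\end{theo}

A \emph{projective model} of $(f,L,h)$ over a domain $Y'\subset Y$ consists of a projective fibration $p\colon Z\to Y'$, a singular Hermitian line bundle $(M,h_M)$ on $Z$ with $\ai\Theta_{h_M}\ge p^*\theta$, and an isomorphism
\[
\E|_{Y'}\cong p_*(\OO_Z(K_{Z/Y'}+M)\otimes\I(h_M))
\]
that preserves the $L^2$-metrics almost everywhere.

\begin{lemm}\label{lem-model}
If projective models exist over all domains $Y'\Subset Y$, then $H$ has a Griffiths $\theta$-positive representative satisfying \eqref{eq-N}.
\end{lemm}

\begin{proof}
The representatives given by Theorem \ref{thm-known} are unique, so they glue. Exhaust the set $U$ of Definition \ref{def-nak} by relatively compact Stein open sets. A model over a slightly larger set is K\"ahler over each of them. Hence Theorem \ref{thm-known} solves $\db v=g$ there with the required bound. Since $H$ is locally bounded below by a smooth metric, a weak limit is a solution on $U$.
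\end{proof}

\begin{lemm}\label{lem-flag}
$(1)$ If $T$ is a current as in Corollary \ref{cor-corank}\,$(1)$ and $\omega$ is any Hermitian form, then $(T,\omega)$ is a K\"ahler flag.

$(2)$ If $f$ is flag-K\"ahler and $\nu\colon X'\to X$ is a projective fibration, then $f\circ\nu$ is flag-K\"ahler.

$(3)$ Let $\pi\colon X\to U$ be a proper submersion onto a ball. A K\"ahler flag on $X$ restricts to one on $\pi^{-1}(\ell\cap U)$ for almost every complex line $\ell$ of a given direction.
\end{lemm}

\begin{proof}
(1) Let $\xi'$ be the component of $\xi$ orthogonal to a lowest eigenvector of $T$. Then $|\xi'|^2\le CT(\xi)$ and $|\xi\wedge\eta|\le|\xi'||\eta|+|\xi||\eta'|$. Since $|\db\omega(\zeta,\bar\xi,\bar\eta)|\le C|\zeta||\xi\wedge\eta|$, we obtain \eqref{eq-flag}.

(2) Pull back the flag, using local potentials for $S_0$. Inequality \eqref{eq-flag} persists almost everywhere on the locus where $\nu$ is a submersion. Over a relatively compact set, the curvature of a $\nu$-ample line bundle gives a closed form $\sigma$ with $\sigma+A\nu^*S_k>0$ for some $A>0$. Replace $\nu^*S_k$ by $\sigma+(A+1)\nu^*S_k$. This multiplies the left-hand side of \eqref{eq-flag} by a constant and increases the right-hand side.

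(3) By Fubini's theorem, for almost every $\ell$ the restriction of $S_0$ is defined and dominates the restriction of the absolutely continuous part of $S_0$.
\end{proof}

\begin{lemm}\label{lem-reduction}
Over any domain $Y'\Subset Y$, there are a projective modification $X'\to X$ and a factorization $X'\xrightarrow{\pi}Z\xrightarrow{p}Y'$ into fibrations such that $p$ is projective and
\[
\M:=\pi_*(\OO_{X'}(K_{X'/Z}+L)\otimes\I(h))
\]
has rank one. Here $(L,h)$ is pulled back to $X'$. Moreover, $p_*(K_{Z/Y'}\otimes\M)=\E$.
\end{lemm}

\begin{proof}
Holomorphic $L^2$-forms of top degree are unaffected by modifications, so $(\E,H)$ does not change when $X$ is modified. The last assertion therefore holds for any factorization, and it gives $\M\ne0$.

Start with $Z=Y$. If $\M$ has rank at least two, evaluation of sections defines a meromorphic map $X'\dashrightarrow\PP(\M)$ over $Z$. It is non-constant on the general fiber of $\pi$. Resolve this map, take the Stein factorization, and resolve the singularities of the new base and the resulting indeterminacy. By Hironaka's theorems, this can be done by projective morphisms after shrinking $Y$ slightly around $\overline{Y'}$. The new base is projective over $Y$ and has larger dimension. So the process stops after at most $n$ steps.
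\end{proof}

Now let $\pi\colon X\to Z$ be any fibration for which $\M$ has rank one. Let $u$ be a local frame of the line bundle $M:=\M^{**}$, and put
\[
\Phi(z):=-\log\int_{X_z}|u|_h^2 .
\]
There is a dense Zariski open set $Z_0\subset Z$ over which $\pi$ is a submersion, $\M=M$, and the following holds.
\begin{itemize}
\item[$(*)$] The restriction $u|_{X_z}$ is non-zero, and every holomorphic $L^2$-section of $K_{X_z}+L|_{X_z}$ is a multiple of it.
\end{itemize}
As in \cite[Section 22]{HPS18}, this follows from generic flatness, generic base change and the local inclusion $\I(h|_{X_z})\subset\I(h)\cdot\OO_{X_z}$. None of these uses a K\"ahler form. On $Z_0$, the function $\Phi$ is locally bounded above and $e^{-\Phi}$ is locally integrable.

The next lemma adapts the extension argument of \cite{BP08,HPS18}. We apply the Ohsawa--Takegoshi theorem on the base, since it is not available on $X$.

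\begin{lemm}\label{lem-ext}
Let $\theta$ be a continuous real $(1,1)$-form on $Z$. Suppose that $\ddb\Phi\ge\theta$ outside a closed pluripolar set. Then $\Phi$ defines a singular metric $h_M$ on $M$ with $\ai\Theta_{h_M}\ge\theta$ on all of $Z$, and $\M=M\otimes\I(h_M)$.
\end{lemm}

\begin{proof}
We work on a small ball $U$. After twisting $h$ by a function from the base, we may assume $\theta\ge0$. Choose a hypersurface $\Sigma\supset U\setminus Z_0$. Being locally bounded above, $\Phi$ is psh on $U\setminus\Sigma$.

Let $a$ be holomorphic on $U\setminus\Sigma$ with $\|a\|^2:=\int|a|^2e^{-\Phi}<\infty$. Then $au\wedge\pi^*dz$ is a holomorphic $L^2$-form of top degree, so it extends across $\pi^{-1}(\Sigma)$. Thus $au\in\M(U)$, and $a$ is holomorphic on $U$. For $U'\Subset U$, the closed graph theorem gives $\sup_{U'}|a|\le C\|a\|$.

Let $z\in U'\setminus\Sigma$ with $\Phi(z)>-\infty$. The Ohsawa--Takegoshi theorem on the bounded pseudoconvex domain $U\setminus\Sigma$ gives $a$ with $a(z)=1$ and $\|a\|^2\le C'e^{-\Phi(z)}$. Hence $\Phi$ is bounded above on $U'\setminus\Sigma$, and it extends as a psh function. The inequality $\ddb\Phi\ge\theta$ persists because the exceptional set has measure zero. The preceding paragraph gives $M\otimes\I(h_M)\subset\M$, and Fubini's theorem gives the converse.
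\end{proof}

\section{Proof of the main results}\label{sec-3}

We first solve the $\db$-equation over a disc. We then deduce the rank one case and Theorem \ref{thm-main}.

\begin{setup}\label{setup}
Let $t\colon W\to\Delta$ be a proper submersion onto a disc, and put $\beta=\ai\,dt\wedge d\bar t$. We assume that
\begin{itemize}
\item $W$ carries a K\"ahler flag $(S_0,\dots,S_k)$;
\item $(L,h=e^{-\phi})$ satisfies $\ai\Theta_h\ge\lambda\beta$ for a constant $\lambda>0$;
\item $g=G\,d\bar t$ is a smooth, compactly supported, $\db$-closed $(0,1)$-form with values in $K_W\otimes L$, and $I:=\int_W|G|^2_h<\infty$.
\end{itemize}
\end{setup}

\begin{theo}\label{thm-L2}
In Setting \ref{setup}, there is a section $v$ of $K_W\otimes L$ with $\db v=g$ and $\int_W|v|^2_h\le I/\lambda$.
\end{theo}

\begin{proof}
We proceed in four steps.

\begin{step}[The dual problem and a local identity]
A \emph{field} is a smooth section $V=\sum V^j\partial_j$ of $T_W\otimes K_W\otimes\overline L{}^{-1}$. A \emph{test field} is a compactly supported field. The transition functions of $\overline L{}^{-1}$ are antiholomorphic, so $\dv V:=\sum\partial_jV^j$ is globally defined. We put
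\[
(g,V):=\int\sum g_{\bar j}\overline{V^j}.
\]
All integrands are densities, written in local coordinates with the Lebesgue measure omitted. Under an integral sign, $S_0(V)$ denotes the full measure, including its singular part.

We have $(\db v,V)=-\int v\,\overline{\dv V}$. By the Hahn--Banach theorem, it suffices to prove
\begin{equation}\label{eq-goal}
|(g,V_0)|^2\le\frac I\lambda\int|\dv V_0|^2e^\phi
\end{equation}
for every test field $V_0$.

For a real test function $\chi$, define
\[
\mathcal B_\chi(V):=\int\Big(\chi|\dv V|^2+2\re\big(V(\chi)\overline{\dv V}\big)+(\ddb\chi)(V)\Big)e^\phi .
\]
Suppose for the moment that $\phi$ is smooth. Put $U=e^\phi V$, $F=e^\phi\dv V$ and $A_{jl}=\partial_{\bar l}U^j$. Direct differentiation gives
\[
e^\phi\sum\partial_j\partial_{\bar l}\big(U^j\overline{U^l}e^{-\phi}\big)
=2\re\sum(\partial_{\bar l}F)\overline{U^l}+|F|^2+(\ddb\phi)(U)+\sum A_{jl}\overline{A_{lj}} .
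\]
This is the $\partial\db$-Bochner identity of Siu \cite{Siu82}, in the form used by Berndtsson \cite{Ber96}. It involves no metric on $W$. Integrating against $\chi$, we obtain
\begin{equation}\label{eq-boch}
\mathcal B_\chi(V)=\int\chi\Big((\ddb\phi)(U)+\sum A_{jl}\overline{A_{lj}}\Big)e^{-\phi}.
\end{equation}

Let $\Omega'$ be a Hermitian form, and suppose that $\alpha:=\sum\Omega'_{j\bar l}U^jd\bar z_l$ is $\db$-closed. In coordinates that are orthonormal at a given point, the numbers $A_{jl}-A_{lj}$ are then, up to factors of modulus one, the components of $U\lrcorner\,\db\Omega'$. Splitting $A$ into its symmetric and skew parts gives
\begin{equation}\label{eq-skew}
\sum A_{jl}\overline{A_{lj}}=|A^{\rm sym}|^2-|A^{\rm skew}|^2\ge-\tfrac12|U\lrcorner\,\db\Omega'|^2_{\Omega'} .
\end{equation}
\end{step}

\begin{step}[A family of extremal problems]
Fix $V_0$. Choose a compact set $K\subset\Delta$ such that $t^{-1}(K)$ contains the supports of $g$ and $V_0$. Choose a test function $\chi_0(t)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $K$. Let $\kappa,N\ge1$, and let $b(t)\ge1$ be smooth, with $b=1$ on $K$ and $b\ge N$ on $\supp d\chi_0$. For $\e=(\e_1,\dots,\e_k)\in(0,1]^k$ and $\e_0=1$, put
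\[
\omega=b\beta+\sum_{j=1}^k\e_jS_j,\qquad \Omega=S_0+\omega,\qquad R=\sum_{j=1}^k\frac{\e_j}{\e_{j-1}}S_j .
\]
The form $b\beta$ is closed, and an $\Omega$-unit vector $\xi$ satisfies $S_j(\xi)\le1/\e_j$ for $0\le j\le k$. We apply \eqref{eq-flag} to pairs of vectors from an $\Omega$-orthonormal basis. This yields
\begin{equation}\label{eq-tors}
|\zeta\lrcorner\,\db\omega|^2_\Omega\le C_1R(\zeta)
\end{equation}
almost everywhere near $t^{-1}(\supp\chi_0)$, with $C_1$ independent of $\e$, $\kappa$ and $N$.

For test fields, define
\[
q(V)=\int\Omega(V)e^\phi+\kappa\int|\dv V|^2e^\phi,\qquad J(V)=2\re(g,V)-q(V),
\]
and let
\[
m=m(\e):=\sup_VJ(V)=\sup_{V\neq0}\frac{|(g,V)|^2}{q(V)} .
\]
Since $\Omega\ge\beta$, we have $0\le m\le I$. The function $m$ is non-increasing in each $\e_j$.

Let $(V_i)_{i\ge1}$ be a maximizing sequence for $J$. It is a Cauchy sequence for $q$, and both $q(V_i)$ and $(g,V_i)$ tend to $m$. Let $\e^{(j)}$ be obtained from $\e$ by halving $\e_j$. Then $J(V_i)+\frac{\e_j}2\int S_j(V_i)e^\phi\le m(\e^{(j)})$, so
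\begin{equation}\label{eq-d}
\limsup_{i}\int R(V_i)e^\phi\le d(\e):=\sum_{j=1}^k\frac{2}{\e_{j-1}}\big(m(\e^{(j)})-m(\e)\big).
\end{equation}

Let $\e_k\to0$, then $\e_{k-1}\to0$, and so on. In this iterated limit, $d(\e)\to0$. Indeed, once $\e_k,\dots,\e_{j+1}$ have been sent to zero, $m$ is still a bounded monotone function of $\e_j$. Hence the $j$-th term tends to zero as $\e_j\to0$ with $\e_{j-1}$ fixed.
\end{step}

\begin{step}[The Bochner inequality for maximizing sequences]
In this step all parameters are fixed. Put
\[
\mathcal D_\chi(V):=\mathcal B_\chi(V)-\int\chi\,(\lambda\beta-C_1R)(V)\,e^\phi .
\]

\begin{claim}\label{claim}
We have $\lim_i\mathcal D_{\chi_0}(V_i)\ge0$.
\end{claim}

The Hermitian form $\mathcal D_\chi$ is linear in $\chi$. It satisfies $|\mathcal D_\chi|\le C_2q$, where $C_2$ depends neither on $\phi$ nor on $S_0$. So the limit exists, and we may replace $\chi_0$ by a function $0\le\chi\le\chi_0$ supported in a small chart.

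Take a locally finite cover by relatively compact charts in which $t$ is a coordinate and $L$ is trivial. Choose a subordinate partition of unity $(\rho_a)_{a\ge1}$ with $\rho_1=1$ near $\supp\chi$. We write $*\varrho_a$ for convolution with a radial mollifier in the $a$-th chart. The radii will be chosen separately for each $a$. Let $0<\delta<1$, and let $V=V_i$ satisfy $J(V)\ge m-\delta$. We shall show that $\mathcal D_\chi(V)\ge-C\sqrt\delta$, with $C$ independent of $i$ and $\delta$.

\emph{Smoothing the weight.} The weight $\phi'=\sum\rho_a(\phi*\varrho_a)$ defines a smooth metric $h'$ on $L$. It decreases to $\phi$ as the radii shrink, and $\ddb\phi'\ge\lambda\beta$ near $\supp\chi$. Define $q_1$, $m_1$ and $\mathcal D'_\chi$ by using $\phi'$ in place of $\phi$. Then $m_1\le m$. We fix $\phi'$ so that
\[
q_1(V)\le q(V)+\delta,\qquad|\mathcal D'_\chi(V)-\mathcal D_\chi(V)|\le\delta .
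\]

\emph{Smoothing the current.} With new radii, put $\Omega'=\omega+\sum(\rho_aS_0)*\varrho_a$. This is a smooth Hermitian form. Define $q_2$, $J_2$ and $m_2$ by using $\Omega'$ and $\phi'$. We assert that, for small radii,
\begin{itemize}
\item[(a)] $q_2(V)\le q_1(V)+\delta$;
\item[(b)] $|\zeta\lrcorner\,\db\Omega'|^2_{\Omega'}\le2C_1R(\zeta)$ on $\supp\chi$;
\item[(c)] $m_2\le m_1+\delta$.
\end{itemize}

Assertion (a) follows from the weak convergence of $\Omega'$ to $\Omega$.

For (b), note that $\Omega'=\omega+S_0*\varrho_1$ near $\supp\chi$, so $\db\Omega'=\db\omega$ there. The current $S_0$ enters \eqref{eq-flag} linearly, and all other terms are continuous. We average \eqref{eq-flag} against $\varrho_1$, with $\zeta,\xi,\eta$ constant in the chart. For $\Omega'$-unit vectors $\xi,\eta$, this gives \eqref{eq-flag} with $S_0*\varrho_1$ in place of $S_0$, up to an error $o(1)\,\omega(\zeta)$. Since $R$ is positive definite, the proof of \eqref{eq-tors} gives (b).

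For (c), the Hahn--Banach theorem provides a section $v$ and an antilinear functional $r$ such that, for all test fields $\Psi$,
\begin{equation}\label{eq-HB}
(g,\Psi)=r(\Psi)-\int v\,\overline{\dv\Psi},\qquad \|r\|^2+\kappa^{-1}\|v\|^2_{h'}=m_1 .
\end{equation}
Here $\|r\|$ is the norm dual to $(\int\Omega(\Psi)e^{\phi'})^{1/2}$. Put $Pw=\sum(\rho_aw)*\varrho_a$ for $w=g,v$, and put $P^*\Psi=\sum\rho_a(\Psi*\varrho_a)$. Applying \eqref{eq-HB} to the test field $P^*\Psi$, we find
\begin{equation}\label{eq-HB2}
(g,\Psi)=r(P^*\Psi)-\int Pv\,\overline{\dv\Psi}+(e,\Psi),\qquad e:=g-Pg-\sum_a(v\,\db\rho_a)*\varrho_a .
\end{equation}
Let $\delta'>0$. Since $\sum\db\rho_a=0$, small radii give $\|e\|_{\omega,h'}\le\delta'$ and $\|Pv-v\|_{h'}\le\delta'$. They also give
\[
(\rho_ae^{\phi'}\Omega)*\varrho_a\le e^{\phi'}\big((1+\delta')(\rho_aS_0)*\varrho_a+(\rho_a+2^{-a}\delta')\,\omega\big)
\]
in the $a$-th chart. By Jensen's inequality,
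\[
\int\Omega(P^*\Psi)e^{\phi'}\le\sum_a\int\big((\rho_ae^{\phi'}\Omega)*\varrho_a\big)(\Psi)\le(1+\delta')\int\Omega'(\Psi)e^{\phi'} .
\]
Now \eqref{eq-HB2} yields $|(g,\Psi)|\le(\sqrt{m_1}+O(\delta'))\,q_2(\Psi)^{1/2}$, uniformly in $\Psi$. This proves (c).

\emph{The smooth extremal.} Let $V'$ maximize $J_2$ on the $q_2$-completion of the test fields, and put $\alpha=e^{\phi'}\sum\Omega'_{j\bar l}V'^jd\bar z_l$. The formal adjoint for $\Omega'$ and $h'$ is $\db^*\alpha=-e^{\phi'}\dv V'$. So the Euler--Lagrange equation reads
\[
\alpha+\kappa\,\db\,\db^*\alpha=g .
\]
It follows that $\db\alpha=0$, and then $\alpha$ is smooth by elliptic regularity. By \eqref{eq-boch}, \eqref{eq-skew} and (b), we have $\mathcal D'_\chi(V')\ge0$. Moreover,
\[
q_2(V'-V)=m_2-J_2(V)\le4\delta,\qquad q_2(V')=m_2\le I+1 .
\]
Since $|\mathcal D'_\chi|\le C_2q_2$, we conclude that $\mathcal D_\chi(V)\ge-C\sqrt\delta$. This proves Claim \ref{claim}.
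\end{step}

\begin{step}[Passing to the limit]
The derivatives of $\chi_0$ involve only $dt$ and $d\bar t$, and they are supported where $b\ge N$. Therefore
\[
\mathcal B_{\chi_0}(V)\le(\kappa^{-1}+C_3N^{-1/2})\,q(V),
\]
where $C_3$ depends only on $\chi_0$. We also have $|(g,V)|^2\le I\int\chi_0\,\beta(V)e^\phi$. Claim \ref{claim} and \eqref{eq-d} now give
\[
m(\e)^2\le\frac I\lambda\Big((\kappa^{-1}+C_3N^{-1/2})\,m(\e)+C_1d(\e)\Big).
\]
Hence the iterated limit of $m(\e)$ is at most $(I/\lambda)(\kappa^{-1}+C_3N^{-1/2})$. Since $|(g,V_0)|^2\le m\,q(V_0)$ and $b=1$ on $\supp V_0$, we obtain
\[
|(g,V_0)|^2\le\frac I\lambda\big(\kappa^{-1}+C_3N^{-1/2}\big)\Big(\int(\beta+S_0)(V_0)e^\phi+\kappa\int|\dv V_0|^2e^\phi\Big).
\]
Letting $N\to\infty$ and then $\kappa\to\infty$ proves \eqref{eq-goal}.
\end{step}
\end{proof}

To pass from this estimate to plurisubharmonicity, we combine Berndtsson's converse to H\"ormander's estimate \cite{Ber98} with the convolution argument of Liu \cite{Liu26} and Matsumura \cite{Mat26}.

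\begin{prop}\label{prop-one}
Let $\pi\colon X\to Z$ be a flag-K\"ahler fibration with $\ai\Theta_h\ge\pi^*\theta$, and suppose that $\M$ has rank one. Then $\ddb\Phi\ge\theta$ outside a closed pluripolar set.
\end{prop}

\begin{proof}
We work over a ball in $Z_0$ whose inverse image carries a K\"ahler flag. Locally, $\theta$ is approximated from below by forms with constant coefficients, and these can be absorbed into $h$. So we may assume $\theta=0$. Since $\Phi\in L^1_{\rm loc}$, it suffices to show that $\Phi$ is subharmonic on almost every line of each direction. By Lemma \ref{lem-flag}\,(3), we may assume that the base is a disc $\Delta$, that $(*)$ holds, and that $e^{-\Phi}\in L^1_{\rm loc}(\Delta)$.

Let $c\in C_c^\infty(\Delta)$ and $\psi=\lambda|t-t_0|^2$, where $\lambda>0$ and $t_0\in\C$. Apply Theorem \ref{thm-L2} to $he^{-\psi}$ and $G=c\,u\wedge dt$. The solution is holomorphic and $L^2$ on almost every fiber. By $(*)$ it equals $\gamma(t)\,u\wedge dt$, where
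\[
\gamma_{\bar t}=c,\qquad\lambda\int|\gamma|^2e^{-\Phi-\psi}\le\int|c|^2e^{-\Phi-\psi}.
\]
Test functions are dense in $L^2(e^{-\Phi-\psi})$, so duality gives
\begin{equation}\label{eq-carl}
\lambda\int|a|^2e^\Phi e^\psi\le\int|a_{\bar t}|^2e^\Phi e^\psi\qquad\text{for all }a\in C_c^\infty(\Delta).
\end{equation}

This family of inequalities is linear in $e^\Phi$ and invariant under translations. Hence it also holds, on a smaller disc, for the smooth function $\Phi'=\log(e^\Phi*\varrho)$. Take $a=\chi e^{-\Phi'-\psi}$, with $\chi$ real and equal to $1$ near $t_0$. After an integration by parts, \eqref{eq-carl} becomes
\[
0\le\int\big(|\chi_t|^2+\Phi'_{t\bar t}\,\chi^2\big)e^{-\Phi'-\psi}.
\]
Letting $\lambda\to\infty$, we get $\Phi'_{t\bar t}(t_0)\ge0$. The subharmonic functions $\Phi'$ are locally uniformly bounded above and converge to $\Phi$ almost everywhere. Thus $\Phi$ is subharmonic.
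\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-model}, it suffices to construct projective models. We may assume that $f=f_1\circ\dots\circ f_l$ with each $f_i$ flag-K\"ahler, and we argue by induction on $l$.

Let $l=1$, and take $\pi$ and $p$ from Lemma \ref{lem-reduction}. By Lemma \ref{lem-flag}\,(2), the fibration $p\circ\pi$ is flag-K\"ahler. Inverse images of pluripolar sets under $p$ are pluripolar, so $\pi$ is flag-K\"ahler too. Proposition \ref{prop-one} and Lemma \ref{lem-ext} give $(M,h_M)$ with $\ai\Theta_{h_M}\ge p^*\theta$ and $\M=M\otimes\I(h_M)$. The two $L^2$-metrics on $\E$ agree almost everywhere by Fubini's theorem. This is a projective model.

Let $l>1$, and write $f_1\colon X_1\to Y$. By induction, $X\to X_1$ has a projective model $p'\colon Z'\to X_1$ with lower bound $f_1^*\theta$, over the inverse image of a neighborhood of $\overline{Y'}$. By Lemma \ref{lem-flag}\,(2), $f_1\circ p'$ is flag-K\"ahler. The case $l=1$ completes the proof.
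\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-corank}]
Assertion (1) follows from Lemma \ref{lem-flag}\,(1) and Theorem \ref{thm-main}. For (2), take a local K\"ahler form $\omega_Y$ with $\omega_Y+\theta>0$. Over a dense Zariski open set, $\ai\Theta_h+f^*\omega_Y$ is a smooth closed semi-positive form. Its kernel is vertical and has dimension at most one, so (1) applies.
\end{proof}

Taking $T=f^*\omega_Y$ over the regular values, we see that every fibration with $n\le1$ is flag-K\"ahler.

\begin{proof}[Proof of Corollary \ref{cor-vanish}]
The proofs of Theorems \ref{thm-main} and \ref{thm-surf} give a projective model over the compact K\"ahler manifold $Y$. Its total space is compact K\"ahler, so Theorem \ref{thm-known} applies.
\end{proof}

\section{On fibrations of relative dimension two}\label{sec-4}

We use the following facts about a compact surface $F$.

\begin{itemize}
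\item[(F1)] A closed positive $(1,1)$-current without divisorial part has a nef class \cite[Corollary 6.4]{Dem92}. In particular, its self-intersection is non-negative.

\item[(F2)] If $F$ has algebraic dimension $a(F)=0$, it contains finitely many curves. Its minimal model is either a torus or a K3 surface with negative definite N\'eron--Severi group, or a surface of class VII. In class VII, the intersection form on $H^2(F,\R)$ is negative definite and $K_F^2=-b_2(F)$. See \cite{BHPV}.

\item[(F3)] Let $F$ be minimal of class VII with $b_2>0$. If a positive multiple of $-K_F$ is numerically equivalent to an effective divisor, then $F$ contains a cycle of rational curves \cite{Dlo06}. If $F$ has a non-zero divisor of square zero, then its curves are the components of a cycle $C$ of rational curves with $C^2=0$, together with at most one elliptic curve \cite{Eno81}.

\item[(F4)] A class VII surface with $b_2=0$ is a Hopf surface or an Inoue surface \cite{Tel94}. An Inoue surface \cite{Ino74} has no curves. Its canonical bundle has a smooth metric with non-zero semi-positive curvature, given by the invariant volume form $(\operatorname{Im}w)^{-s}|dw\wedge dz|^2$, $s\in\{1,2\}$, on its universal cover $\mathbb H\times\C$.

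\item[(F5)] A Hopf surface has a finite \'etale cover $(\C^2\setminus0)/\langle\gamma\rangle$. Every small deformation of this cover is given by a holomorphic family of contractions $\gamma_y$ that are either linear or of the form $(\alpha x_1+\tau x_2^k,\beta x_2)$ \cite{Weh81}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-surf}]
Property (N) for the trivial line bundle gives the semi-positivity of $f_*K_{X/Y}$. Conversely, assume either this semi-positivity or the pluripolarity condition of the theorem. We construct projective models.

If $n\le1$, the proof of Theorem \ref{thm-main} applies. It also applies if $\E$ has rank at least two, because the map $\pi$ of Lemma \ref{lem-reduction} then has relative dimension at most one. So let $n=2$ and let $\E$ have rank one. We use the notation of Lemma \ref{lem-ext} with $Z=Y$. By that lemma, it suffices to prove $\ddb\Phi\ge\theta$ on $Z_0$. As before, we may assume that $Y=Z_0$ is a ball and that $\theta=0$. Since $\Phi$ is locally bounded above, it is enough to show that $\Phi$ is psh near each point $y_0$ outside a pluripolar set $\Sigma$.

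Put $T=\frac{\ai}{2\pi}\Theta_h$, and let $D$ be the divisor of $u$. It contains no fiber. The relative volume form $\mu=|u|^2_h$ is locally $e^{-\varphi}|dx|^2$, and the fibers have $\mu$-volume $e^{-\Phi}$. Siu's decomposition gives
\begin{equation}\label{eq-siu}
\tfrac{\ai}{2\pi}\partial\db\varphi=T-[D]=\sum b_j[D_j]+T_0 .
\end{equation}
Here the $D_j$ are distinct prime divisors, and $T_0\ge0$ has Lelong upper level sets of codimension at least two. The current \eqref{eq-siu} represents $-c_1(K_{X/Y})$. Since $\mu$ is locally integrable, all $b_j<1$.

\setcounter{step}{0}
\begin{step}[The exceptional set]
We put $y$ in $\Sigma$ in each of the following cases: $X_y$ lies in some $D_j$; some $D_j|_{X_y}$ is non-reduced; two of the $D_j|_{X_y}$ have a common component. These conditions define countably many proper analytic subsets.

The relative Douady space of $X\times\PP^1$ over $Y$ has countable topology \cite{Fuj79}. Its reduction is thus a countable union of manifolds on which the projection to $Y$ has constant rank. We add to $\Sigma$ the images of those on which the rank is less than $\dim Y$. These images are pluripolar. For $y_0\notin\Sigma$, every compact subspace of $X_{y_0}\times\PP^1$ then extends to a flat family over a neighborhood of $y_0$.

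Finally, if the set of points described in the theorem is pluripolar, we add it to $\Sigma$. We fix $y_0\notin\Sigma$, and let $U$ be a small ball around it.
\end{step}

\begin{step}[Fibers with a meromorphic function]
Suppose that $a(X_{y_0})\ge1$. The graph of a non-constant meromorphic function extends to a flat family of divisors. Its total space has degree one over $f^{-1}(U)$, so the function extends to $f^{-1}(U)$. We obtain a dominant meromorphic map $f^{-1}(U)\dashrightarrow U\times\PP^1$. After resolutions and a Stein factorization, $f$ becomes a composition of two fibrations of relative dimension one. By Theorem \ref{thm-main}, $\Phi$ is psh on $U$.

From now on, let $a(X_{y_0})=0$. A $(-1)$-curve deforms and can be contracted in the family \cite{Iit70}. Repeating this, we obtain a smooth family $X^0\to U$ whose fiber $F$ over $y_0$ is minimal. The data $\mu,T,D$ descend to $X^0$, since divisors and closed positive $(1,1)$-currents extend across codimension two. The fiber volumes and the first equality in \eqref{eq-siu} are preserved.
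\end{step}

\begin{step}[Tori and K3 surfaces]
Suppose that $F$ is a torus or a K3 surface. By the choice of $\Sigma$, we are in the case where $f_*K_{X/Y}$ is assumed semi-positive. Write $\mu=e^{-\varphi}|\sigma|^2$ for a frame $\sigma$ of $K_{X^0/U}$.

For almost every $y$, the N\'eron--Severi group of $X^0_y$ is contained in that of $F$, so it is negative definite. As $X_y^0$ is K\"ahler, its curves have linearly independent classes. The current $T|_{X^0_y}$ is cohomologous to $[D|_{X^0_y}]$. Hence the class of its non-divisorial part lies in the real N\'eron--Severi group, and this part vanishes by (F1). So the two currents are equal, and $\varphi$ is constant on $X^0_y$.

Thus $\varphi=\varphi(y)$. This function is psh, because every fiber meets the complement of $D$. Therefore $\Phi=\varphi-\log\int_{X^0_y}|\sigma|^2$ is psh.
\end{step}

\begin{step}[In class VII only Hopf surfaces occur]
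Suppose that $F$ is of class VII. Let $\varphi_0$ be a local potential of $T_0$. By Skoda's theorem, for each integer $l\ge1$ the function $e^{-l\varphi_0}$ is locally integrable outside an analytic set of codimension at least two. By Fubini's theorem, $T_0|_{X_y}$ has no divisorial part for almost every $y$. By (F1) and (F2), the class of $T_0$ vanishes in $H^2(X_y,\R)$ for these $y$, and hence for all $y$.

The non-dominant $D_j$ are pulled back from $Y$ and do not contribute to the cohomology of a fiber. We restrict \eqref{eq-siu} in cohomology to $X_{y_0}$ and push it to $F$. This gives
\[
K_F+B\equiv0
\]
for an $\R$-divisor $B$ whose coefficients are less than $1$.

Assume that $b_2(F)>0$. By minimality and adjunction, $K_F$ is non-negative on every curve. Write $B=B_+-B_-$. Then $0\ge B\cdot B_-\ge-B_-^2$, so $B_-\equiv0$, and we may assume $B\ge0$. The relation $K_F+B\equiv0$ is a rational linear system in the coefficients of $B$, so it also has an effective rational solution. By (F3), $F$ contains a cycle of rational curves.

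Let $C$ be any cycle of rational curves or any elliptic curve in $F$. Write $C-B=Q-B'$, where $Q\ge0$ has support exactly $C$, and $B'\ge0$ has no component in $C$. Adjunction gives $(K_F+C)\cdot Q=0$, that is, $Q^2=Q\cdot B'\ge0$. Hence $Q\equiv0$.

It follows that every elliptic curve is numerically trivial, and that the second part of (F3) applies. The cycle $C$ given there has $K_F\cdot C=0$, so $K_F$ vanishes on each of its components. Thus $K_F$ vanishes on all curves, and $b_2(F)=-K_F^2=K_F\cdot B=0$. This is a contradiction.

So $b_2(F)=0$. Suppose that $F$ is an Inoue surface. By (F4) and the invariance of the fundamental group, so are the nearby fibers of $X^0$. They have no curves, so $T$ restricts to a positive current representing $-c_1(K)$ on almost all of them. Pairing with a Gauduchon form contradicts (F4). Hence $F$ is a Hopf surface.
\end{step}

\begin{step}[Hopf surfaces]
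Passing to a finite \'etale cover of $X^0$ changes $\Phi$ by a constant. We may also discard a proper analytic subset of $U$, since $\Phi$ is locally bounded above. By (F5), after localizing and conjugating, we have one of the normal forms
\[
\gamma_y(x)=(\beta^k(x_1+x_2^k),\beta x_2)\quad(k\ge1),\qquad\gamma_y(x)=(\alpha x_1,\beta x_2),
\]
where $\alpha,\beta$ are holomorphic in $y$.

\emph{The first form does not occur.} Fix a fiber of finite volume. Its only curve is $\{x_2=0\}$. In the coordinates $w=(x_1/x_2^k,\log x_2)$, the complement of this curve is the quotient of $\C^2$ by the periods $(0,2\pi\ai)$ and $(1,\log\beta)$. There $\mu=e^{-\varphi}|dw|^2$ with $\varphi$ psh. Moreover $\varphi\le C-C\log|s|$, where $|s|\le1$ is a smooth norm of the section defining the curve.

The point $w$ has a representative $x$ with $|\beta|\le|x_2|\le1$ and $|x_1|\le C(1+|w|)$. At most $C\log(2+|w|)$ iterations of $\gamma_y$ bring $x$ into a fixed compact subset of $\C^2\setminus0$, and each iteration multiplies $x_2$ by $\beta$. Hence $\varphi\le C\log(2+|w|)$.

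A periodic subharmonic function of logarithmic growth on $\C$ is constant. Indeed, its supremum along the period direction is a convex function of sublinear growth, so it is bounded above. The two periods are independent over $\C$, so $\varphi$ is constant. Then the fiber has infinite volume, a contradiction.

\emph{The second form.} If $\alpha^p\equiv\beta^q$ for some positive integers $p,q$, then $x_1^p/x_2^q$ is a meromorphic function, and we conclude as in Step 2. Otherwise there is no such relation for almost every $y$, and the only curves of these fibers are the images of the axes. In the coordinates $w_j=\log x_j$ we then have $\mu=e^{-\varphi}|dw|^2$, with $\varphi$ psh on $U\times\C^2$. The function $\varphi(y,\cdot)$ is periodic under
\[
\Lambda_y=\big\langle(2\pi\ai,0),\ (0,2\pi\ai),\ (\log\alpha,\log\beta)\big\rangle .
\]

Put $c(y)=\log|\beta|/\log|\alpha|$ and $z=w_2-cw_1$. The lattice $\Lambda_y$ is cocompact in $\{\re z=0\}$. By Liouville's theorem, $\varphi(y,\cdot)$ is constant on each line $\{z=\mathrm{const}\}$. In the absence of a relation $\alpha^p=\beta^q$, the image of $\Lambda_y$ under $z$ is dense in $\ai\,\R$. So, for almost every $y$, the function $\varphi(y,\cdot)$ depends only on $\re z$.

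Let $\xi=\partial_{w_1}+c\,\partial_{w_2}$. Then $\bar\xi\varphi=0$, and hence $\partial\db\varphi(\xi,\bar\xi)=0$. Positivity gives $\partial\db\varphi(\partial_{y_a},\bar\xi)=0$ for each $a$. Differentiating $\bar\xi\varphi=0$ in $y_a$, we find
\[
(\partial_{y_a}c)\,\partial_{\bar w_2}\varphi=0 .
\]
On the open set $\{dc\ne0\}$, the function $\varphi$ would be independent of $w$, and the volumes would be infinite. Thus $c$ is constant.

Integration over a fundamental domain now gives
\[
\Phi(y)=\mathrm{const}-\log\big(-\log|\alpha(y)|\big)-\log\int_\R e^{-\varphi(y,0,s)}\,ds .
\]
The middle term is psh, because $-\log|\alpha|$ is positive and pluriharmonic. The function $\varphi(y,0,w_2)$ is psh and independent of $\operatorname{Im}w_2$. For such a function, the last term is psh by Berndtsson's complex Pr\'ekopa theorem \cite[Theorem 1.3]{Ber98}. Hence $\Phi$ is psh.
\end{step}
\end{proof}

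\appendix
\section{Examples}\label{app}

\begin{exam}[K\"ahler flags]\label{ex-flags}
If a compact manifold $F$ carries a K\"ahler flag, then every holomorphic fiber bundle with fiber $F$ is flag-K\"ahler. Indeed, locally one adds a K\"ahler form of the base to $S_k$. Here are three classes of such $F$.

(1) The transverse K\"ahler form of a Vaisman manifold is closed and semi-positive with one-dimensional kernel, so Lemma \ref{lem-flag}\,(1) applies. For example, let $F=(\C^n\setminus0)/\langle\operatorname{diag}(\alpha_1,\dots,\alpha_n)\rangle$ with $|\alpha_j|=e^{-c_j}<1$. Define $r>0$ by $\sum|x_j|^2r^{-2c_j}=1$. The invariant volume form $r^{-2\sum c_j}|dx|^2$ gives $L=-K_F$ a semi-positive curvature of rank $n-1$, and $\E\ne0$ for this $L$. For $n\ge2$ and generic $\alpha_j$, the manifold $F$ has algebraic dimension zero and is not bimeromorphic to a K\"ahler manifold.

(2) Suppose that $F$ has a coframe of $(1,0)$-forms $\vartheta_1,\dots,\vartheta_n$ such that $d\vartheta_j$ involves only $\vartheta_a,\bar\vartheta_a$ with $a\le j$. Put $S_0=0$ and $S_j=\ai\sum_{a\le j}\vartheta_a\wedge\bar\vartheta_a$. Then $\db S_j$ is a combination of the forms $\vartheta_a\wedge\bar\vartheta_b\wedge\bar\vartheta_c$ with $a\le j$ and $b<c\le j$. This gives \eqref{eq-flag}. By Lie's theorem, every compact quotient of a complex solvable Lie group by a discrete subgroup has such a coframe.

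(3) An Oeljeklaus--Toma manifold \cite{OT05} is a quotient of $\mathbb H^s\times\C^r$, with coordinates $(w,z)$. It carries the invariant forms
\[
S_0=\ai\sum_a\frac{dw_a\wedge d\bar w_a}{(\operatorname{Im}w_a)^2},\qquad S_1=S_0+\ai\sum_b\rho_b\,dz_b\wedge d\bar z_b,
\]
where each $\rho_b$ is a suitable product of real powers of the $\operatorname{Im}w_a$. Every term of $\db S_1$ contains some $d\bar w_a$, so $(S_0,S_1)$ is a K\"ahler flag.
\end{exam}

\begin{exam}[Sharpness]\label{ex-sharp}
Let $\tau\colon\mathcal T\to\PP^1$ be Blanchard's family of tori \cite{Bla56}. It is the quotient of the total space of $\OO(1)^{\oplus2}$ by the sections $(a+\bar bw,\,b-\bar aw)$, where $a,b\in\mathbb Z[\ai]$ and $w$ is the affine coordinate. The fiber over $w$ has Euclidean volume $(1+|w|^2)^2$. So the $L^2$-metric on $\tau_*K_{\mathcal T/\PP^1}=\OO(-2)$ is negatively curved. Recall that, for smooth metrics, Definition \ref{def-nak}\,(2) is equivalent to the curvature inequality \cite{DNWZ23}.

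(1) For $n\ge2$, consider $\mathcal T\times\PP^{n-2}\to\PP^1$, and let $L=\OO_{\PP^{n-2}}(n-1)$ carry the Fubini--Study metric. The direct image is again $\OO(-2)$, so \eqref{eq-N} fails for $\theta=0$. The curvature of $L$ has rank $n-2$ along the fibers. The sum of the two pulled-back Fubini--Study forms is closed and semi-positive, with two-dimensional kernel. Hence both parts of Corollary \ref{cor-corank} are sharp.

(2) Let $f\colon\mathcal T\times\C^2\to\C^2$ be the projection, so that $n=3$ and $f_*K_{X/Y}=0$. Give $L=-K_{\mathcal T}=\tau^*\OO(4)$ the psh weight $4\log(|y_1|^2+|y_1w-y_2|^2)$. For $y_1\ne0$, the squared norm of the natural generator of $\E$ is a constant multiple of
\[
\int_\C\frac{(1+|w|^2)^2\,dV_w}{(|y_1|^2+|y_1w-y_2|^2)^4}
=\frac{\pi\,(|y_1|^2+|y_2|^2)(3|y_1|^2+|y_2|^2)}{3\,|y_1|^{12}} .
\]
The curvature of $H$ on $\{y_1\ne0\}$ is therefore unbounded below near the origin. So Theorem \ref{thm-surf} does not extend to $n=3$. Indeed, $\ai\Theta_H$ has no continuous lower bound on $Y$ at all.
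\end{exam}

\end{document}
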